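\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title{Heteroclinic cycles through all faces of the canonical invariant region in systems of identical globally coupled phase oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamics of four identical globally coupled phase oscillators takes place in a tetrahedron with invariant faces. Grines and Osipov left open whether a heteroclinic cycle of hyperbolic equilibria on its boundary can visit all four faces, and how such a cycle would affect the dynamics. We answer both questions. These cycles exist on a hypersurface of parameters, already for biharmonic coupling, and they are never robust. They do not generate attractors: a limit of interior trajectories that lies on the boundary is confined to two faces, unless it contains a three-oscillator cluster equilibrium with zero transverse eigenvalue. This exception does occur. For nonpairwise coupling we construct an asymptotically stable cycle through all four faces and prove that a stable limit cycle is born from it. Hyperbolic cycles that no trajectory follows are also found for every $N\geqslant4$.
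\end{abstract}

\section*{Introduction}

In an ensemble of identical globally coupled phase oscillators, permutation symmetry makes every cluster subspace invariant \cite{AS92}. These subspaces can carry heteroclinic cycles, the best known being the robust cycles between two-cluster states \cite{HMM93}. Four oscillators form the smallest ensemble that can be chaotic, and its phase space reduces to a tetrahedron, the canonical invariant region (CIR). For the nonpairwise coupling derived in \cite{AR16}, numerical experiments show regular and chaotic attractors close to all four faces of the CIR \cite{BAR16,GO18}.

Grines and Osipov \cite{GO18} asked whether such attractors could come from a heteroclinic cycle on the boundary of the CIR. A cycle that visits all faces must cross an edge on which three phases coincide. They proved that it cannot change faces there at a single hyperbolic saddle. One possibility remained: the cycle arrives at a saddle on the edge, runs along the edge to a second saddle, and leaves into the next face. They found no such pair of saddles numerically, and left open both the existence of these cycles and their influence on the dynamics. Later work on four oscillators concerns other objects, namely numerically found cycles with connections in the interior \cite{AGO23} and Lorenz-like attractors \cite{KKST24}.

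The present work settles this question. The cycles exist (Theorem~\ref{th:exist}), but no periodic orbit or attractor can emerge from them, whatever the symmetric coupling (Theorem~\ref{th:nogo}). The latter theorem excludes arbitrary limit sets, and its only hypothesis is that certain transverse eigenvalues are nonzero. When one of them vanishes, the transition forbidden in \cite{GO18} becomes possible, and it does produce attractors close to all four faces (Theorem~\ref{th:birth}).

Several ingredients come from earlier work. Reversibility for even coupling, together with phase portraits for $N=4$, is studied in \cite{ABB16}. The cross-ratio used in Theorem~\ref{th:nogo} is the constant of motion of sinusoidally coupled ensembles \cite{WS94,MMS09}. For pseudo-simple cycles in $\mathbb R^4$ it is known that dihedral isotropy can keep trajectories from following a cycle, and that periodic orbits can appear when a double eigenvalue is small \cite{PC17,CLP17}. The bifurcation in Theorem~\ref{th:birth} is the four-oscillator analogue of the one discovered for three oscillators in \cite{AKS90}. Related global bifurcations appear in the partly numerical diagrams of \cite{ABM08}.

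Section~\ref{sec:sys} fixes the notation, and Section~\ref{sec:lemma} contains a lemma on the distances between phases. Sections~\ref{sec:exist}, \ref{sec:nogo} and \ref{sec:birth} are devoted to the three theorems above. Section~\ref{sec:N} treats ensembles of arbitrary size.

\section{The system, its symmetries and its invariant region}
\label{sec:sys}

Put $z_j=e^{i\theta_j}$, $Z_n=\frac1N\sum_j z_j^n$ and $R=|Z_1|^2$. The system of \cite{AR16,BAR16,GO18} can be written as
\begin{equation}\label{eq:sys}
\begin{gathered}
\dot\theta_j=\tilde\Omega+f(\theta_j),\qquad f(\theta)=\Re\left(H_1e^{-i\theta}+H_2e^{-2i\theta}\right),\\
H_1=a_1Z_1+a_4Z_2\bar Z_1+a_5RZ_1,\qquad H_2=a_2Z_2+a_3Z_1^2 .
\end{gathered}
\end{equation}
In the notation of \cite{GO18}, $a_k=\varepsilon\xi_ke^{i\chi_k}$. The common frequency $\tilde\Omega$ drops out of the phase differences, so the parameter is $a=(a_1,\dots,a_5)\in\mathbb C^5=\mathbb R^{10}$. Pairwise biharmonic coupling is the case $a_3=a_4=a_5=0$.

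We call a $C^2$ vector field $F$ on the torus \emph{symmetric} if it commutes with permutations of the phases and with their common shift. Equilibria and trajectories always refer to the flow of phase differences. Until Section~\ref{sec:N} we take $N=4$ and use the gaps
$$\delta_1=\theta_2-\theta_1,\quad \delta_2=\theta_3-\theta_2,\quad \delta_3=\theta_4-\theta_3,\quad \delta_4=2\pi+\theta_1-\theta_4 .$$
The CIR is the tetrahedron $\CC=\{\delta_i\geqslant0\}$. Its faces $\Gamma_i=\{\delta_i=0\}$ are invariant, and they are permuted cyclically by the symmetry
$$T(\delta_1,\delta_2,\delta_3,\delta_4)=(\delta_2,\delta_3,\delta_4,\delta_1).$$
A \emph{four-face cycle} is a heteroclinic cycle in $\partial\CC$ that meets the relative interior of every face.

On the edges $E_i=\Gamma_i\cap\Gamma_{i+1}$, $i\in\mathbb Z_4$, three phases coincide. These are the red edges of \cite{GO18}, and their union $E$ is a closed polygon through the four vertices. On the other two edges, $\Gamma_1\cap\Gamma_3$ and $\Gamma_2\cap\Gamma_4$, the oscillators form two pairs. By symmetry, an equilibrium inside $E_i$ has one eigenvalue along the edge and a double real \emph{transverse eigenvalue} $\lambda$. Each vertex is an equilibrium with scalar linearization, and we call this scalar its transverse eigenvalue.

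In the face $\Gamma_1$ we use the coordinates
$$x=\theta_3-\theta_1,\quad y=\theta_4-\theta_1,\qquad S=\frac{x+y}2,\quad D=\frac{y-x}2,\qquad 0\leqslant x\leqslant y\leqslant2\pi .$$
Here $E_1=\{x=0\}$ and $E_4=\{y=2\pi\}$, and $T$ sends the point $(x,y)=(0,\phi)$ to $(\phi,2\pi)$.

\section{Growth rates of the distances between phases}
\label{sec:lemma}

For a symmetric field, $F_k-F_j$ vanishes when $\theta_j=\theta_k$. By Hadamard's lemma,
$$h_{jk}=\frac{d}{dt}\log\left|\sin\frac{\theta_k-\theta_j}2\right|=\frac{F_k-F_j}{2}\cot\frac{\theta_k-\theta_j}{2}$$
extends to a $C^1$ function on the torus, which depends continuously on $F\in C^2$. Define on $\CC$
$$p=\sin\frac{\delta_1}2\sin\frac{\delta_3}2,\qquad q=\sin\frac{\delta_2}2\sin\frac{\delta_4}2,\qquad d=p+q,\qquad Q=\prod_{j<k}\sin\frac{\theta_k-\theta_j}2 .$$
The zero sets of $p$, $q$, $d$ and $Q$ are $\Gamma_1\cup\Gamma_3$, $\Gamma_2\cup\Gamma_4$, $E$ and $\partial\CC$ respectively. We have $\dot p=h_pp$, $\dot q=h_qq$ and $\dot Q=LQ$, where
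$$h_p=h_{12}+h_{34},\qquad h_q=h_{23}+h_{14},\qquad L=\sum_{j<k}h_{jk}.$$
Up to sign, $K=p/q$ is a cross-ratio of the points $z_j$.

\begin{lemm}\label{lem:rates}
\begin{enumerate}
\item[(a)] $|h_p-h_q|\leqslant C\sqrt d$ on $\CC$, where $C$ depends only on the $C^2$ norm of $F$.
\item[(b)] At an equilibrium inside $E_i$ we have $h_p=h_q=\lambda$ and $L=3\lambda$. At a vertex, $h_p=h_q=2\lambda$.
\item[(c)] For system \eqref{eq:sys}, $L=6\Im(H_1\bar Z_1)+\Im\left[H_2(4\bar Z_2+8\bar Z_1^2)\right]$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The transpositions $(13)$ and $(24)$ both exchange $h_p$ and $h_q$. Hence the Lipschitz function $h_p-h_q$ vanishes on $\{\theta_1=\theta_3\}$ and on $\{\theta_2=\theta_4\}$. It is therefore bounded by a constant times the smaller of $\sin\frac{\theta_3-\theta_1}2$ and $\sin\frac{\theta_4-\theta_2}2$. By Ptolemy's identity, the product of these two sines is $d$.

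(b) At such an equilibrium, $h_{jk}=\lambda$ if the phases $\theta_j$ and $\theta_k$ coincide, and $h_{jk}=0$ otherwise.

(c) Substitution of $f$ gives $2h_{jk}=\Im\left[H_1(\bar z_j+\bar z_k)+H_2(\bar z_j+\bar z_k)^2\right]$. It remains to use $\sum_{j<k}(z_j+z_k)=12Z_1$ and $\sum_{j<k}(z_j+z_k)^2=8Z_2+16Z_1^2$.
\end{proof}

\section{There are four-face cycles of hyperbolic saddles}
\label{sec:exist}

\begin{theo}\label{th:exist}
Let $a_3=a_4=a_5=0$, and let $a_1,a_2$ be real with $0<-a_1/a_2<4$. Then system \eqref{eq:sys} has hyperbolic saddles $A,B\in E_1$ and, up to reversal of time, a four-face cycle
$$A\to B\to T^{-1}A\to T^{-1}B\to\dots\to TA\to TB\to A .$$
Its connections are alternately segments of the edges $E_i$ and trajectories inside the faces.

Near each of these parameter values, the cycle persists exactly on a smooth hypersurface of $\mathbb R^{10}$, on which $\Im a_1$ is a function of the other nine parameters. In particular, it exists for parameters with all $a_k\ne0$.
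\end{theo}

\begin{proof}
After rescaling and possibly reversing time, we may take $a_2=-2$ and $a_1=8c$ with $0<c<1$. Up to a common frequency the system is $\dot\theta_j=\sum_kg(\theta_k-\theta_j)$, where
$$g(\phi)=(1-\cos\phi)(1+\cos\phi-2c)=4\sin^2\frac\phi2\left(\cos^2\frac\phi2-c\right).$$
In the face $\Gamma_1$ it becomes
$$\dot x=g(x)+g(y-x)-g(y),\qquad \dot y=g(y)+g(y-x)-g(x).$$

\emph{The connection along the edge.} Define $\phi_0\in(0,\pi)$ by $\cos^2(\phi_0/2)=c$, and put $\gamma=-g'(\phi_0)>0$. On $E_1$ we have $\dot y=2g(y)$, and the transverse eigenvalue of an equilibrium is $-g'(y)$. Thus $A=(0,2\pi-\phi_0)$ has eigenvalues $2\gamma,-\gamma,-\gamma$, and $B=(0,\phi_0)$ has eigenvalues $-2\gamma,\gamma,\gamma$. Since $g<0$ between these points, the segment joining them is a trajectory from $A$ to $B$.

\emph{The connection in the face.} Put $u=-\cos S$ and $v=-\cos D$. Then
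\begin{equation}\label{eq:SD}
\dot S=-4(c-v^2)\sin^2D,\qquad \dot D=4(uv-c)\sin S\sin D .
\end{equation}
This system is reversible under $(S,t)\mapsto(2\pi-S,-t)$, and the reflection maps $A$ to $(x,y)=(\phi_0,2\pi)=TB$. It therefore suffices to show that the stable separatrix of $A$ in $\Gamma_1$ meets the line $S=\pi$.

The open half-face $S<\pi$ is the triangle $-1<v<u<1$. In the reversed time $d\sigma=-4\sin S\sin^2D\,dt$, system \eqref{eq:SD} becomes
$$u'=c-v^2,\qquad v'=c-uv .$$
The point $A$ is now the saddle $(\sqrt c,\sqrt c)$, with unstable eigenvector $(2,-1)$. Hence the separatrix enters the region
\begin{equation}\label{eq:trap}
0<v<\sqrt c,\qquad uv>c .
\end{equation}
It cannot leave this region while $u<1$. Indeed, $v'<0$ on the boundary $v=\sqrt c$, $u>\sqrt c$, and $(uv)'=v(c-v^2)>0$ on the boundary $uv=c$, $v<\sqrt c$. Within the region $v$ decreases. By \eqref{eq:SD}, $\dot S$ is then negative and bounded away from zero once the separatrix has left a neighbourhood of $A$. So in backward time it reaches $S=\pi$, at an interior point of the face.

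We obtain a connection $TB\to A$ inside $\Gamma_1$. Its images under the powers of $T$, together with those of $A\to B$, form the cycle.

\emph{Persistence.} The saddles and the connection along the edge persist for all nearby $a$. The splitting of the two separatrices in $\Gamma_1$ is a smooth function of $a$. Replace $g$ by $g+\mu\sin\phi$, which means $\Im a_1=-4\mu$, and let $Y$ be the resulting field in the coordinates $(S,D)$. By Melnikov's formula \cite[Ch.~6]{Kuz04}, the derivative of the splitting in $\mu$ is a nonzero multiple of
$$\int_{-\infty}^{\infty}e^{-\int_0^t\dv Y\,ds}\;(Y\wedge\partial_\mu Y)\,dt,$$
taken along the connection. Here $\partial_\mu Y=\left(4v\sin S,\ 2(u+v)\sin D\right)$, so
$$Y\wedge\partial_\mu Y=-8(c-v^2)(u+v)\sin^3D-16\,v(uv-c)\sin^2S\sin D .$$
Both halves of the connection satisfy \eqref{eq:trap}, so this expression is negative along all of it. The implicit function theorem gives the hypersurface.
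\end{proof}

The restriction to a hypersurface cannot be avoided, because a connection between two saddles of a planar flow is destroyed by an arbitrarily small symmetric perturbation.

\begin{prop}\label{pr:fragile}
For a symmetric field, every heteroclinic cycle of hyperbolic equilibria in $\partial\CC$ that meets $E$ contains a connection between two saddles of the flow in a face. This applies in particular to every four-face cycle of hyperbolic equilibria.
\end{prop}

\begin{proof}
Hyperbolic vertices are nodes, so the cycle avoids them. It must therefore leave $E$ from some equilibrium $\sigma_0$ into an open face. In this face $\sigma_0$ is a saddle, since otherwise it would be a source in $\CC$.

Suppose the cycle has no connection of the stated kind. Then the next equilibrium $\sigma_1$ is a sink of that face. It is not on $E$, where it would be a sink in $\CC$. It is not inside the face, where no trajectory could leave it along $\partial\CC$. So $\sigma_1$ lies inside one of the two remaining edges, and the cycle leaves it into the other adjacent face, in which it is a saddle. By induction all later equilibria lie inside these two edges, and the cycle never returns to $\sigma_0$.

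Finally, $(\Gamma_1\cup\Gamma_3)\cap(\Gamma_2\cup\Gamma_4)=E$, so every four-face cycle meets $E$.
\end{proof}

\section{No attractor is born from a hyperbolic four-face cycle}
\label{sec:nogo}

\begin{theo}\label{th:nogo}
Let symmetric fields $F_n$ converge to $F$ in $C^2$. Let $\gamma_n$ be finite or infinite arcs of trajectories of $F_n$ in the interior of $\CC$, whose closures converge in the Hausdorff metric to a set $\Lambda\subset\partial\CC$. If every equilibrium of $F$ in $\Lambda\cap E$ has nonzero transverse eigenvalue, then
$$\Lambda\subset\Gamma_1\cup\Gamma_3\qquad\text{or}\qquad\Lambda\subset\Gamma_2\cup\Gamma_4 .$$
\end{theo}

\begin{proof}
Assume the contrary. Then $\Lambda$ contains a point with $p=0<q$ and a point with $q=0<p$. For large $n$, the arc $\gamma_n$ therefore has a compact subarc $\beta_n$ on which $\frac12\leqslant K\leqslant2$, with $K=\frac12$ at one end and $K=2$ at the other.

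On $\beta_n$ we have $d^2\leqslant\frac92pq$, while $pq=0$ on $\Lambda$. Hence $d_n=\max_{\beta_n}d$ tends to zero, and the arcs $\beta_n$ accumulate only on $\Lambda_0=\Lambda\cap E$. Lemma~\ref{lem:rates}(a) gives
\begin{equation}\label{eq:log4}
\log4\leqslant C\int_{\beta_n}\sqrt d\,dt .
\end{equation}
We will show that the integral tends to zero.

Let $h$ be the common value on $E$ of the functions $h_p$ and $h_q$ of the field $F$. By Lemma~\ref{lem:rates}(b), the compact set $\{h=0\}\cap\Lambda_0$ contains no equilibria, and so no vertices. Cover it by the interiors of finitely many disjoint closed segments $J_1,\dots,J_m$ of the open edges that are free of equilibria. Take a thin tube around each segment. For large $n$, the coordinate along the edge is monotone in each tube, with speed bounded away from zero. A passage through a tube thus lasts at most some time $t_0$ independent of $n$.

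For large $n$, the arc $\beta_n$ visits each tube at most once. To return to a tube, it would have to travel around the whole polygon $E$ in the direction of the flow in that tube. If $\Lambda_0\ne E$, this is impossible because $\beta_n$ stays away from a segment of $E$. If $\Lambda_0=E$, the vertices are hyperbolic nodes. The flows on the two edges at a vertex then have opposite directions along $E$, so one of these edges has a cross-section that cannot be passed in the required direction.

Outside the tubes, $\beta_n$ consists of at most $m+1$ pieces. They accumulate on a compact subset of $\Lambda_0$ where $h\ne0$. So there is $c_0>0$ such that, on each piece and for large $n$, the functions $h_p,h_q$ of $F_n$ are either both at least $c_0$ or both at most $-c_0$. Since $\dot d=ph_p+qh_q$, the function $d$ is monotone on the piece and $|\dot d|\geqslant c_0d$. The piece therefore contributes at most $2\sqrt{d_n}/c_0$ to the integral. Altogether,
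$$\int_{\beta_n}\sqrt d\,dt\leqslant\left(mt_0+\frac{2(m+1)}{c_0}\right)\sqrt{d_n}\to0,$$
which contradicts \eqref{eq:log4}.
\end{proof}

Taking for $\gamma_n$ the tails of a single trajectory, we see that a four-face cycle of hyperbolic equilibria is never an $\omega$-limit set. Taking whole trajectories, we see that it is not a Hausdorff limit of periodic orbits or transitive attractors of nearby symmetric systems. Trajectories on the boundary are no exception, since each of them stays in one face. So although the cycles of Theorem~\ref{th:exist} exist, attractors close to all faces cannot bifurcate from them.

\section{Attracting four-face cycles and the limit cycles born from them}
\label{sec:birth}

By Theorem~\ref{th:nogo}, a family of such attractors can collapse onto the boundary only where a transverse eigenvalue vanishes. We now show that this happens in system \eqref{eq:sys}, and that one condition on the parameters is enough.

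\begin{theo}\label{th:birth}
Fix a sufficiently large $\nu$ and then a sufficiently small $b>0$. Put
$$a^*=\left(4-ib,\ \ 3+i\nu,\ \ -4i\nu,\ \ -4-4i\nu,\ \ 4i(4\nu+b)\right).$$
For all $a\in\mathbb R^{10}$ near $a^*$ there is an equilibrium $O\in E_1$ whose transverse eigenvalue $\lambda(a)$ is analytic, with $\lambda(a^*)=0$ and $\nabla\lambda\neq0$. For these $a$ the following holds.
\begin{enumerate}
\item[(i)] If $\lambda(a)=0$, the points $T^kO$ and one trajectory inside each face form a four-face cycle $\HH$. It is asymptotically stable in $\CC$, and it is the $\omega$-limit set of every interior trajectory that starts near it. The integral $I=\oint_\HH L\,dt$ is finite and negative.
\item[(ii)] If $\lambda(a)>0$, there is an exponentially stable limit cycle in the interior of $\CC$. As $a$ tends to a point of the hypersurface $\lambda=0$, this limit cycle converges to $\HH$ in the Hausdorff metric. Its period $\tau$ satisfies $\lambda\tau\to|I|/3$, and its leading nontrivial multiplier tends to $e^{I/3}$.
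\end{enumerate}
\end{theo}

\begin{proof}
Put $G=Z_2-4Z_1^2$, and consider first the parameters $a^*+(i\mu,0,0,0,0)$. For them
\begin{equation}\label{eq:fam}
\begin{gathered}
H_1=4(Z_1-Z_2\bar Z_1)-4i\nu G\bar Z_1+i\left(\mu+b(4R-1)\right)Z_1,\\
H_2=3Z_2+i\nu G .
\end{gathered}
\end{equation}
In the formula of Lemma~\ref{lem:rates}(c) the terms without $\nu$, $\mu$ or $b$ cancel, which leaves
\begin{equation}\label{eq:L}
L=4\nu|G|^2+6R\left(\mu+b(4R-1)\right).
\end{equation}
The point $\theta=(0,0,0,\pi)$ has $Z_1=\frac12$, $Z_2=1$ and $G=0$. It is an equilibrium of \eqref{eq:fam} with transverse eigenvalue $\mu/2$.

\medskip
\emph{Step 1. The surface $\Sigma=\{G=0\}$.} Let
$$X_1=\cos\tfrac{\theta_1-\theta_2+\theta_3-\theta_4}2,\qquad X_2=\cos\tfrac{\theta_1-\theta_2-\theta_3+\theta_4}2,\qquad X_3=\cos\tfrac{\theta_1+\theta_2-\theta_3-\theta_4}2,$$
and let $P=X_1+X_2+X_3$. Expanding the sums gives
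$$G=-\tfrac12\sum_{j<k}z_jz_k=-Pe^{i(\theta_1+\dots+\theta_4)/2},\qquad 4R=1+X_1X_2+X_2X_3+X_3X_1 .$$
The three angles are linear coordinates for the phase differences, so the critical values of $P$ are $\pm1$ and $\pm3$. Hence $\Sigma$ is a smooth compact surface in the torus of phase differences. On it,
\begin{equation}\label{eq:R}
4R-1=-\tfrac12\left(X_1^2+X_2^2+X_3^2\right).
\end{equation}

Put $\alpha=(\delta_1-\delta_3)/2$, $\beta=(\delta_2-\delta_4)/2$ and $\zeta=(\delta_1+\delta_3)/2$. Then
$$\CC=\{|\alpha|\leqslant\zeta,\ |\beta|\leqslant\pi-\zeta\},\qquad P=\cos\zeta+\cos\alpha-\cos\beta .$$
Thus $\Sigma\cap\CC$ is a graph over the region
$$\cos\beta\leqslant2\cos\alpha,\qquad\cos\alpha\leqslant2\cos\beta,\qquad|\alpha|,|\beta|\leqslant\pi/2 .$$
It is a curvilinear quadrilateral with one side in each face and with corners at the midpoints of the edges $E_i$. Its side in $\Gamma_1$ is the curve $2\cos D+\cos S=0$, $\pi/2\leqslant S\leqslant3\pi/2$.

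\medskip
\emph{Step 2. The flow for $b=\mu=0$.} Write $m_1=4Z_1=\sum_jz_j$. Since $\partial G/\partial\theta_j=\frac i2(z_j^2-m_1z_j)$, the part of $f(\theta_j)$ proportional to $\nu$ equals $-\nu\,\partial(P^2)/\partial\theta_j$. It vanishes on $\Sigma$.

The remaining part is tangent to $\Sigma$. Indeed, put $m_4=z_1z_2z_3z_4$. On $\Sigma$ the numbers $z_j$ are the roots of $z^4-m_1z^3-m_4\bar m_1z+m_4$, so
$$z_j^2-m_1z_j=-m_4\,\overline{(z_j^2-m_1z_j)} .$$
Consequently $\dot G=\frac i4(M-m_4\bar M)$ on $\Sigma$, where
$$M=\sum_j(z_j^2-m_1z_j)(H_1\bar z_j+H_2\bar z_j^2)=(4-|m_1|^2)H_2-3m_1H_1 .$$
On $\Sigma$ we have $H_1=(1-|m_1|^2/4)m_1$ and $H_2=3m_1^2/4$. Hence $M=0$, and $\Sigma$ is invariant.

To find the flow on the side in $\Gamma_1$, take $\theta=(-S,-S,-D,D)$ and $u=-\cos S$. On this side $\cos D=u/2$, $2Z_1=e^{-iS}+u/2$, $H_1=3u^2Z_1$ and $H_2=12Z_1^2$. Therefore
\begin{align}
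\dot S&=\Re\left[H_1(\cos D-e^{iS})+H_2(\cos2D-e^{2iS})\right]\notag\\
&=3u^2\left(\tfrac{u^2}8-\tfrac12\right)+3\left(\tfrac{u^4}8-\tfrac{u^2}2\right)=-3u^2\left(1-\tfrac{u^2}4\right).\label{eq:side}
\end{align}
So the open side is a single trajectory, and the velocity has a zero of order exactly two at each corner.

\medskip
\emph{Step 3. Reduction to a planar flow.} The flow on $\Sigma$ does not depend on $\nu$, whereas the normal direction is contracted at a rate of at least $2\nu\min_\Sigma|\nabla P|^2-O(1)$. Fix $\nu$ so large that this rate exceeds six times all tangential rates of contraction and expansion.

The persistence theorem for normally hyperbolic manifolds \cite{Fen71,HPS77} then gives, for all nearby parameters $a$, an invariant surface $\Sigma_a$ with the following properties. It is a normal graph over $\Sigma$, of class $C^6$ jointly in the point and in $a$. It is the maximal invariant set in a fixed neighbourhood of $\Sigma$. This neighbourhood is foliated by stable fibres, whose points approach the trajectory of the base point exponentially.

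By uniqueness, $\Sigma_a$ is symmetric and the fibres over points of a face lie in that face. It is therefore enough to study the restriction $Y$ of the field to the quadrilateral $\Pi=\Sigma_a\cap\CC$. Its corner $O\in E_1$ is an equilibrium with negative eigenvalue along the edge, so $O$ and $\lambda$ depend analytically on $a$. In the family \eqref{eq:fam} we have $\lambda=\mu/2$, which gives $\lambda(a^*)=0$ and $\nabla\lambda\ne0$.

Near a corner, choose a linear complex coordinate $w$ on $\Sigma_a$ in which the isotropy group $S_3$ acts by rotations and reflections and $\Pi$ is the sector $0\leqslant\arg w\leqslant\pi/3$. Let divergence refer to the induced Euclidean area form $\omega$. Symmetry and Lemma~\ref{lem:rates}(b) give, uniformly in $a$,
\begin{equation}\label{eq:nf}
\begin{gathered}
\dot w=\lambda w+\kappa\bar w^2+O(|w|^3),\qquad Q=c_1\Im(w^3)\left(1+O(|w|^2)\right),\\
L=3\lambda+O(|w|^2),\qquad \dv Y=2\lambda+O(|w|^2),
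\end{gathered}
\end{equation}
with real $\kappa$ and $c_1>0$. By \eqref{eq:side}, $\kappa\ne0$. We take $\arg w=0$ to be the outgoing side, so that $\kappa>0$.

We record two consequences for small $w\in\Pi$. First, the remainder in $\dot w$ is tangent to both sides, so
\begin{equation}\label{eq:angle}
\tfrac{d}{dt}\arg w=-|w|\sin(3\arg w)\left(\kappa+O(|w|)\right).
\end{equation}
Second, $\Re(e^{i\pi/3}\bar w^2)\geqslant|w|^2/2$ in the sector. Hence $s=\Re(e^{i\pi/3}w)$ satisfies
\begin{equation}\label{eq:s}
\dot s\geqslant\tfrac\kappa2|w|^2-|\lambda||w|-O(|w|^3)\geqslant\tfrac\kappa4|w|^2-C\lambda^2 .
\end{equation}

\medskip
\emph{Step 4. Proof of (i).} Let $\mu=0$ and $b\to0^+$, and pull functions back from $\Sigma_a$ to $\Sigma$. Then $P=O(b)$ in $C^2$, so \eqref{eq:L} gives $L/b\to6R(4R-1)$ in $C^2$. By \eqref{eq:R}, the limit is negative on the open sides, where $4R=1-\frac34u^2$, and it has a nondegenerate maximum at each corner. By \eqref{eq:nf}, $L$ and $dL$ vanish at the corners whenever $\lambda=0$.

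Thus we can fix a small $b>0$ and then a small $q_0>0$ with the following properties. For every $a$ near $a^*$ with $\lambda(a)=0$, we have $L<0$ on the open sides and on the annulus
$$\mathcal A=\{0<Q\leqslant q_0\}\subset\Pi .$$
By \eqref{eq:side} and \eqref{eq:nf}, the open sides contain no equilibria for these $a$.

Hence $\HH=\partial\Pi$ is a four-face cycle, and $Q$ is a strict Lyapunov function on $\mathcal A$. So $\HH$ is asymptotically stable, and $Q\to0$ along every trajectory in $\mathcal A$. Such a trajectory cannot remain near one corner. Otherwise \eqref{eq:s} would make $\int|w|^2dt$ finite, and then $\int L\,dt$ would be finite too, contradicting $Q\to0$. The trajectory therefore keeps going around $\HH$. On $\HH$ itself, \eqref{eq:s} shows that $I$ converges, and $I<0$ because $L<0$.

\medskip
\emph{Step 5. A periodic orbit for $\lambda>0$.} For all $a$ near $a^*$ we have $L<0$ on the curve $Q=q_0$, so $\mathcal A$ is forward invariant. It contains no equilibria: near the corners this follows from \eqref{eq:angle}, and elsewhere from continuity.

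For $\lambda>0$ the corners are sources of $Y$. By \eqref{eq:nf}, each open side contains exactly one equilibrium, at $|w|\sim\lambda/\kappa$, and it attracts the whole open side. Its eigenvalue across the side is $L=3\lambda+O(\lambda^2)>0$, so it is a saddle.

The $\omega$-limit set of a point of $\mathcal A$ contains no source. It contains none of these saddles either, since it would then contain a stable separatrix and hence a corner. By the Poincar\'e--Bendixson theorem it is a periodic orbit.

Every periodic orbit $\gamma\subset\mathcal A$ encloses an equilibrium, so it goes around the annulus. Let $a$ tend to a point of the hypersurface $\lambda=0$. For any $q_1>0$, eventually $L<0$ on $\{q_1\leqslant Q\leqslant q_0\}$. Since $L=0$ at the point of $\gamma$ where $Q$ is maximal, $\gamma$ lies in $\{Q<q_1\}$. Hence $\gamma\to\HH$.

\medskip
\emph{Step 6. Period and stability.} Cut $\gamma$ by transversals to the sides at a small distance $r$ from the corners. Each transversal is crossed once, so we get four regular passages and four corner passages. Let $J$ be the integral of $|w|^2$ over the corner passages. From \eqref{eq:s}, and from $\oint_\gamma L\,dt=0$ together with \eqref{eq:nf}, we obtain
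$$J\leqslant C(r+\lambda^2\tau),\qquad 3\lambda\tau=-\oint_\gamma(L-3\lambda)\,dt\leqslant CJ+C_r .$$
Here $C_r$ bounds the contribution of the regular passages, and $C$ is independent of $r$. These inequalities give $\limsup J\leqslant Cr$ as $\lambda\to0^+$. The regular passages converge to pieces of $\HH$. Letting $r\to0$, we conclude that
\begin{equation}\label{eq:lim}
\oint_\gamma(L-3\lambda)\,dt\to I,\qquad \oint_\gamma(\dv Y-2\lambda)\,dt\to\oint_\HH\dv Y\,dt .
\end{equation}
The first limit says that $\lambda\tau\to-I/3$.

To evaluate the second limit, take $\lambda=0$. On each open side, the nonzero covectors $\iota_Y\omega$ and $dQ$ both annihilate the tangent line, so $\iota_Y\omega=\rho\,dQ$ with $\rho\ne0$. Their Lie derivatives along $Y$ on the side are $(\dv Y)\,\iota_Y\omega$ and $L\,dQ$. Hence $\dot\rho/\rho=\dv Y-L$.

By \eqref{eq:nf}, near a corner both covectors equal a nonzero constant times $\Im(w^2dw)$, up to higher order terms. So $\rho$ has the same nonzero limit along the two sides at that corner. Integration around $\HH$ gives $\oint_\HH\dv Y\,dt=I$. Now \eqref{eq:lim} yields
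$$\oint_\gamma\dv Y\,dt\to-\tfrac23I+I=\tfrac13I<0 .$$

Thus, for $a$ close enough to $a^*$, every periodic orbit in $\mathcal A$ is exponentially stable in $\Pi$. There is only one, because the Poincar\'e--Bendixson theorem in backward time would give a non-attracting periodic orbit between any two. Its multiplier normal to $\Sigma_a$ is $O(e^{-c_2\tau})$ for some $c_2>0$. This proves (ii).
\end{proof}

\section{Hyperbolic cycles in larger ensembles}
\label{sec:N}

For general $N$ the CIR is the simplex of the $N$ gaps. The cycles of Section~\ref{sec:exist} have the following counterpart.

\begin{theo}\label{th:N}
Let $N\geqslant4$, $a_2=a_3=0$, $a_4=a_5=1$ and $a_1=-1-R_0$, where $R_0<1$ is close to $1$. Then system \eqref{eq:sys} has a heteroclinic cycle of $2N$ hyperbolic saddles, at each of which $N-1$ phases coincide. Along the cycle, every oscillator in turn leaves the cluster at its front and rejoins it at its rear. The cycle is not a Hausdorff limit of arcs of interior trajectories of symmetric fields converging to \eqref{eq:sys} in $C^2$.
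\end{theo}

\begin{proof}
From $\dot Z_1=\frac i2(H_1+\bar H_1Z_2)$ we get
$$\dot R=-(R-R_0)\Im(Z_2\bar Z_1^2).$$
So the level set $R=R_0$ is invariant, and on it $H_1=Z_2\bar Z_1-Z_1$.

Put $\eta=1/N$. Place $N-1$ oscillators at $0$ and the remaining one at $\phi$. Then
$$R=1-2\eta(1-\eta)(1-\cos\phi),\qquad\dot\phi=-(1-2\eta)(R-R_0)(1-\cos\phi).$$
There are simple equilibria $A$ at a small $\phi_0>0$ and $B$ at $2\pi-\phi_0$, joined by a trajectory from $A$ to $B$. Their transverse eigenvalues are
$$f'(0)=\Im H_1=-2\eta(1-\eta)(1-\cos\phi)\sin\phi,$$
negative at $A$ and positive at $B$. Both points are therefore hyperbolic saddles.

Now consider the two-dimensional face, near synchrony, in which a cluster of $N-2$ oscillators has one oscillator just behind it and one just ahead. Since $R$ has a nondegenerate maximum at synchrony, the level $R=R_0$ cuts this face in an arc. The arc joins $B$ to a cyclic relabelling of $A$.

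There is no equilibrium inside the arc. Indeed, $f$ can take the same value at three distinct phases only if $H_1=0$. This would force $|Z_2|=1$, which is impossible for distinct nearby phases. The arc is thus a connection that leaves $B$, and its cyclic relabellings close the cycle.

Suppose that arcs $\gamma_n$ converge to the cycle. They cross transversals to the connections in one direction only. Hence, along a subsequence and up to relabelling, they follow the incoming connection at $A$, the segment $AB$ and the outgoing connection at $B$. Let $\varrho$ be the ratio of the rear gap to the front gap in the cluster of $N-1$ oscillators, and let $\ell$ be the width of this cluster. We have $\varrho=\infty$ on the incoming connection and $\varrho=0$ on the outgoing one. So there are subarcs on which $\varrho$ falls from $2$ to $\frac12$ and $\max\ell\to0$.

When $\ell=0$, symmetry makes all the rates $h_{jk}$ within the cluster equal. Hence $|\dot\varrho/\varrho|\leqslant C\ell$. Near $A$ and $B$, the rate $\dot\ell/\ell$ is close to the nonzero transverse eigenvalue, and the rest of the passage takes bounded time. As in Theorem~\ref{th:nogo}, we get $\log4\leqslant C\int\ell\,dt\leqslant C'\max\ell\to0$, a contradiction.
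\end{proof}

\section{Conclusions}

Four-face cycles of hyperbolic saddles exist in system \eqref{eq:sys}, so they cannot be ruled out as \cite{GO18} considered possible. They are never robust, and no family of periodic orbits or transitive attractors converges to them. If such a family collapses onto the boundary of the CIR and its limit visits all faces, then the limit contains an equilibrium on $E$ with zero transverse eigenvalue. This condition is sharp: on a hypersurface of parameters it yields an attracting four-face cycle, and on one side of the hypersurface a stable limit cycle with period of order $1/\lambda$.

Theorem~\ref{th:nogo} and Proposition~\ref{pr:fragile} hold for every symmetric system of four phase oscillators. The proof of Theorem~\ref{th:birth} uses the nonpairwise terms, and we have not proved its analogue for biharmonic coupling. We also do not claim that the particular attractors computed in \cite{BAR16,GO18} lie on the branch constructed here.

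\end{document}
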